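\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\sech}{sech}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{A sharp comparison of damping and complex absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Christianson, Schenck, Vasy and Wunsch showed that a polynomial resolvent bound for a Laplacian with complex absorbing potential passes to the damped wave operator, provided the undamped set avoids the support of the damping. We prove that the two resolvent norms are equivalent at each value of the spectral parameter, and we find the optimal constants. At unit energy they are $\tanh(\cA/4)$ and $\coth(\cA/4)$, where $\cA$ is the least total damping along a damped geodesic. We also show that neither the polynomial bound nor the separation can be dropped. With no hypothesis at all, the optimal loss is one power of $h$. Under a convexity condition, there is no loss for resolvents of size up to $e^{c/h}$.
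\end{abstract}

\maketitle

\section{Introduction}

Let $(X,g)$ be a compact connected Riemannian manifold without boundary, with non-negative Laplacian $\Delta$. We compare the operators
\[
P=h^2\Delta+iha,\qquad P_1=h^2\Delta+iW,
\]
where the damping $a\in C(X)$ and the absorbing potential $W\in C^\infty(X)$ are non-negative and not identically zero. Their resolvents $R(z)=(P-z)^{-1}$ and $R_1(z)=(P_1-z)^{-1}$ exist for real $z$, by unique continuation. The size of $R$ as $h\to0$ governs the energy decay for the damped wave equation
\begin{equation}\label{dwe}
(\partial_t^2+\Delta+a\partial_t)u=0,\qquad (u,\partial_tu)|_{t=0}=(u_0,u_1).
\end{equation}
The size of $R_1$ is usually easier to find, because a wave that enters $\{W>0\}$ does not come back.

Let $\varphi^t$ be the unit speed geodesic flow and $\pi:T^*X\to X$ the projection. The undamped set of $a$ is
\[
\cN_a=\{\rho\in S^*X:\ a(\pi\varphi^t\rho)=0\text{ for all }t\in\RR\}.
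\]
The case $\cN_a=\emptyset$ is that of geometric control, which is classical \cite{Leb}. We shall be concerned with the separation hypothesis
\begin{equation}\label{S}\tag{S}
\cN:=\cN_a=\cN_W\neq\emptyset,\qquad \pi(\cN)\cap(\supp a\cup\supp W)=\emptyset .
\end{equation}
Throughout, $I=[1-\delta,1+\delta]$ with $0<\delta<1$.

\subsection{Motivation}

Building on Burq--Zworski \cite{BZ} and Datchev--Vasy \cite{DV1,DV2}, Christianson, Schenck, Vasy and Wunsch proved the following \cite[Theorem 1.1]{CSVW}. Suppose that $W=a$ is smooth, that \eqref{S} holds, and that
\begin{equation}\label{hyp}
\|R_1(z)\|\le \alpha(h)/h,\qquad z\in I,
\end{equation}
where $1\le\alpha(h)=O(h^{-K})$. Then for some $C,c_0>0$,
\begin{equation}\label{old}
\|R(z)\|\le C\alpha(h)/h,\qquad z\in I+i[-c_0,c_0]\,h/\alpha(h).
\end{equation}
When $\alpha$ is not polynomially bounded, they state the same conclusion with $\alpha^2$ in place of $\alpha$ \cite[Remark 1.5]{CSVW}.

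Other transfer principles start from observability estimates \cite{AL,CPSST}. They need no separation, but in general they do not give the sharp order. For hyperbolic undamped sets satisfying a pressure condition, Nonnenmacher and Rivi\`ere \cite[Appendix]{Riv} obtained an inverse logarithmic spectral gap directly. Burq and Christianson \cite{BC} showed on a torus of revolution that geodesics homoclinic to $\cN$ limit the rate of decay, since they bring part of a wave back from the damped region.

Three questions remain. Does \eqref{old} have a converse? What are the best constants $C$ and $c_0$, and how do they reflect the global dynamics? Are the two hypotheses needed? We answer all three.

\subsection{Results}

The global dynamics enters through one number, the least total damping along a damped geodesic:
\[
\cA=\inf_{\rho\in S^*X\setminus\cN}\int_{\RR}a(\pi\varphi^t\rho)\,dt .
\]
Under \eqref{S} we have $\cA\in(0,\infty]$. Indeed, the integral is flow invariant and lower semicontinuous, and it is positive on the compact set $S^*X\cap\pi^{-1}(\supp a)$. For $E>0$ set
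\[
\Lambda(E)=\coth\frac{\cA}{4\sqrt E},\qquad
\kappa(E)=\Lambda(E)+\Lambda(E)^{-1}-2=\frac{4}{e^{\cA/\sqrt E}-1},
\]
and let $\Lambda_*=\Lambda(1+\delta)=\max_I\Lambda$. We write
\[
s(z)=\|R(z)\|^{-1},\qquad s_1(z)=\|R_1(z)\|^{-1},
\]
with the value $0$ at eigenvalues. Both functions are $1$-Lipschitz in $z$.

\begin{thm}\label{T1}
Assume \eqref{S}, and let $\epsilon>0$ and $K\ge2$. There are $h_0,\eta>0$ such that for $h<h_0$, $E=\Re z\in I$ and $|\Im z|\le\eta h$,
\begin{equation}\label{main}
\frac1{\Lambda(E)+\epsilon}\le\frac{s(z)+|\Im z|+h^K}{s_1(z)+|\Im z|+h^K}\le\Lambda(E)+\epsilon .
\end{equation}
If one of $\|R(E)\|$, $\|R_1(E)\|$ is at most $h^{-K}$, then also
\begin{equation}\label{diff}
\|R(E)-R_1(E)\|^2\le(\kappa(E)+\epsilon)\,\|R(E)\|\,\|R_1(E)\|.
\end{equation}
\end{thm}

Thus the ratio of two polynomially bounded norms lies asymptotically between $\Lambda^{-1}$ and $\Lambda$. When $\cA$ is large, the resolvents are close as operators, relative to their size. In the setting of \cite{CSVW} we obtain the following.

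\begin{cor}\label{C1}
Assume \eqref{S} and \eqref{hyp}, with $\alpha$ polynomially bounded. For every $0\le c_0<\Lambda_*^{-1}$,
\[
\|R(z)\|\le\frac{1+o(1)}{\Lambda_*^{-1}-c_0}\,\frac{\alpha(h)}h,\qquad z\in I+i[-c_0,c_0]\,\frac h{\alpha(h)} .
\]
The same statement holds with $R$ and $R_1$ exchanged.
\end{cor}

The next result places no restriction on the size of the resolvents.

\begin{thm}\label{T2}
Let $W=a\in C^\infty(X)$.
\begin{enumerate}
\item With no further hypothesis, $h\,s_1(E)\le s(E)\le h^{-1}s_1(E)$ for all real $E$ and $0<h\le1$. Hence \eqref{hyp}, with arbitrary $\alpha$, gives $\|R(z)\|\le2\alpha/h^2$ for $\Re z\in I$ and $|\Im z|\le h^2/(2\alpha)$.
\item Let $\cN_a\ne\emptyset$. Suppose there is an open set $\Omega$ with smooth, strictly convex boundary such that $\overline\Omega\cap\supp a=\emptyset$, and such that every geodesic starting in $X\setminus\Omega$ reaches $\{a>0\}$, in at least one time direction, without entering $\Omega$. Then there are $c,C>0$ such that, for small $h$,
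\[
C^{-1}\le\frac{s(E)+e^{-c/h}}{s_1(E)+e^{-c/h}}\le C,\qquad E\in I.
\]
In particular \eqref{hyp} implies \eqref{old} whenever $\alpha(h)\le e^{c/(2h)}$.
\end{enumerate}
\end{thm}

These results are optimal in the following sense.

\begin{thm}\label{T3}
In each of the following examples $W=a$ is smooth, and we put $\alpha(h)=h\max_I\|R_1\|$.
\begin{enumerate}
\item For every $\delta$ and every prescribed value $\cA\in(0,\infty)$, there is a surface with a damping satisfying \eqref{S} and $\alpha(h)=O(h^{-2})$, with the following properties at $E=1+\delta$. Both $\Lambda_*$ and $\Lambda_*^{-1}$ are limit points of $\|R(E)\|/\|R_1(E)\|$ as $h\to0$. Along a sequence $h\to0$, the operator $P$ has an eigenvalue
\[
E+\big(i\Lambda_*^{-1}+o(1)\big)h/\alpha(h).
\]
\item Let $X$ be the unit sphere in $\RR^3$, $a=x_3^4$ and $\delta=1/2$. Then $\alpha(h)=O(h^{-1})$ and $\max_I\|R\|\ge c\,\alpha(h)/h^2$.
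\item There is a surface with a damping satisfying \eqref{S} and the hypotheses of Theorem \ref{T2}(2) such that, for $\delta=1/2$, we have $\max_I\|R\|\ge c\,\alpha(h)/h^2$ along a sequence $h\to0$.
\end{enumerate}
\end{thm}

By (1), neither constant in \eqref{main} can be improved. The same goes for the range of $c_0$ and, for each $c_0$, for the bound on $R$ in Corollary \ref{C1}. By (2) and (3), the estimate \eqref{old} becomes false if either the separation or the polynomial bound is omitted, and in each case the full loss in Theorem \ref{T2}(1) occurs.

\begin{rem}
Under \eqref{S} with $W=a$, the factor $\alpha^2$ of \cite[Remark 1.5]{CSVW} can be replaced by $\alpha^{1+\epsilon}$ for any $\epsilon>0$. Use Theorem \ref{T1} at those $h$ where $\alpha(h)\le h^{-1/\epsilon}$, and Theorem \ref{T2}(1) at the others.
\end{rem}

\begin{rem}
In Theorem \ref{T3}(3) the function $\alpha$ is exponentially large. We do not decide whether the convexity in Theorem \ref{T2}(2) is needed for subexponential $\alpha$.
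\end{rem}

To prove Theorem \ref{T1} we pair a solution for $P$ with a solution for $P_1^*$. This expresses $R-R_1$ as a flux into $\cN$, which we estimate with semiclassical measures. Arguing by contradiction with such measures goes back to Lebeau \cite{Leb} and Burq \cite{Burq}. Theorem \ref{T2}(1) is elementary; it is a stationary analogue of the comparison principle of Roschkowski and Gernandt \cite[Theorem 2.4]{RG}, see also \cite{CPSST}. The proof of Theorem \ref{T2}(2) uses a weighted energy of the type employed by Cardoso and Vodev \cite{CV}. The mechanism in Theorem \ref{T3}(3) is tunneling far from the trapped set, which Datchev and Jin \cite{DJ} exhibited for cutoff resolvents.

\section{Operators with damping or complex absorption}

Inner products are linear in the first variable. For real $E$ write $Q=h^2\Delta-E$. For a bounded function $V\ge0$, taking imaginary parts gives
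\begin{equation}\label{diss}
\ang{Vw,w}\le\|(Q\pm iV)w\|\,\|w\|.
\end{equation}
The resolvent identity reads
\begin{equation}\label{resid}
\ang{(R(z)-R_1(z))f,f_1}=i\ang{(W-ha)u,v},\qquad u=R(z)f,\quad v=R_1(z)^*f_1 .
\end{equation}
Let $S=\supp a\cup\supp W$, and let $\psi\in C^\infty(X;\RR)$ equal $1$ near $S$. If $f=(Q+iha)u$ and $f_1=(Q-iW)v$, then
\begin{equation}\label{green}
\ang{[Q,\psi]u,v}=-i\ang{(W-ha)u,v}+\ang{\psi u,f_1}-\ang{f,\psi v}.
\end{equation}

Let $p=|\xi|_g^2$ and $\Sigma=p^{-1}(E_0)$, where $E_0>0$. Microlocal estimates below hold uniformly for $E$ near $E_0$. We use the standard semiclassical calculus, for which see \cite[Appendix E]{DZ}.

Let $(V,V_0)$ stand for either $(ha,a)$ or $(W,W)$. For an open set $U\subset X$, let $\mathcal C_U$ be the set of points of $\Sigma$ that are joined to $\{V_0>0\}$, forwards or backwards, by a segment of trajectory lying over $U$. This set is open in $\Sigma$. Call $B\in\Psi^1_h(X)$ \emph{admissible} if its kernel has compact support in $U\times U$ and $\WF_h(B)\cap\Sigma\subset\mathcal C_U$. The next lemma is a form of the estimates of Datchev and Vasy \cite{DV1,DV2} that needs no a priori resolvent bound.

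\begin{lemma}\label{apriori}
Suppose that $\Sigma\cap\pi^{-1}(\supp V_0)\subset\mathcal C_U$. For admissible $B$, either sign, and every $K$,
\[
\|Bw\|^2\le C\big(h^{-1}\ang{Vw,w}+h^{-2}\|(Q\pm iV)w\|^2+h^K\|w\|^2_{L^2(U)}\big).
\]
\end{lemma}

\begin{proof}
Normalize $w$ so that the bracket on the right equals $1$. Ellipticity and propagation of singularities for $Q$ give
\[
\|Bw\|\le Ch^{-1}\|Qw\|+C\|V_0^{1/2}w\|+O(h^\infty).
\]
If $V=ha$, then $\|a^{1/2}w\|\le1$ and $\|Qw\|\le Ch$, and we are done.

If $V=W$, then $\|W^{1/2}w\|\le h^{1/2}$ and $\|Qw\|\le Ch^{1/2}$. Hence
\begin{equation}\label{crude}
\|Bw\|=O(h^{-1/2})\quad\text{for every admissible }B.
\end{equation}
Moreover $w=O(h^{1/2})$ microlocally off $\Sigma$ and in $\{W>0\}$. It remains to prove an $O(1)$ bound near a given $\rho\in\mathcal C_U$.

In a flow box along the segment joining $\rho$ to $\{W>0\}$, choose an escape function $0\le b\in C_c^\infty(T^*U)$. Thus $b(\rho)>0$, $\supp b\cap\Sigma\subset\mathcal C_U$, and for one choice of sign $\pm H_pb\ge b$ outside a compact subset of $\{W>0\}$. Let $G$ be an admissible self-adjoint quantization of $b$. The error in the sharp G\aa rding inequality is $O(h)\|\widetilde Bw\|^2+O(h^\infty)$ with $\widetilde B$ admissible, so it is $O(1)$ by \eqref{crude}. Therefore
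\[
2\|Gw\|^2-C\le h^{-1}|\ang{[Q,G^2]w,w}|\le C\|Gw\|+2h^{-1/2}\|W^{1/2}G^2w\|.
\]
Since $W$ is smooth and non-negative, $W^{1/2}$ is Lipschitz. Schur's test then gives $[W^{1/2},G^2]=O(h)$. Take an admissible function $\psi_0\in C_c^\infty(U)$ equal to $1$ near $\supp W$. By \eqref{crude},
\[
W^{1/2}G^2w=G^2W^{1/2}w+[W^{1/2},G^2]\psi_0w+O(h^\infty)=O(h^{1/2}).
\]
Thus $\|Gw\|=O(1)$.
\end{proof}

Under \eqref{S} the lemma applies with $U=X$. In that case $\mathcal C_X=\Sigma\setminus\cN$, where $\cN$ is transported to $\Sigma$ by dilation.

We also need a weak lower bound at every energy; compare \cite{BBR,Lea}.

\begin{lemma}\label{beam}
Under \eqref{S}, $s(E)+s_1(E)=o(h)$ uniformly for $E\in I$.
\end{lemma}

\begin{proof}
Since $\cN\neq\emptyset$ and $a\not\equiv0$, we have $\dim X\ge2$, so $S^*X$ is connected. Hence some point of $\cN$ is a limit of points outside $\cN$. For each $T$ we thus find $\rho\notin\cN$ such that $\pi\varphi^t\rho\notin S$ for $0\le t\le T$. This segment is injective in $S^*X$, since otherwise $\rho$ would be periodic and undamped.

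Given $\vartheta\in C_c^\infty((0,T))$, a Gaussian beam \cite{Ral} along the segment, with amplitude multiplied by $\vartheta$, gives functions $w_h$ supported off $S$ with
\[
\|w_h\|\to\|\vartheta\|_{L^2},\qquad h^{-1}\|(h^2\Delta-1)w_h\|\to2\|\vartheta'\|_{L^2}.
\]
Replacing $h$ by $h/\sqrt E$, we get $s(E)+s_1(E)\le(C/T+o(1))h$. Finally let $T\to\infty$.
\end{proof}

\section{Propagation and flux estimates}

Theorem \ref{T1} rests on the following bilinear estimate.

\begin{prop}\label{key}
Assume \eqref{S}, and let $\epsilon>0$ and $K\ge2$. There are $C,h_0>0$ such that for $h<h_0$, $E\in I$ and $u,v\in H^2(X)$,
\[
|\ang{(W-ha)u,v}|^2\le(\kappa(E)+\epsilon)\,D(u)\,D_1(v),
\]
where
\begin{align*}
D(u)&=h\ang{au,u}+Ch^{-1}\|(Q+iha)u\|^2+h^K\|u\|^2,\\
D_1(v)&=\ang{Wv,v}+Ch^{-1}\|(Q-iW)v\|^2+h^K\|v\|^2.
\end{align*}
\end{prop}

\begin{proof}
Otherwise the inequality fails along a sequence with $C\to\infty$, $h\to0$ and $E\to E_0$. Normalize so that $D(u)=D_1(v)=h$. Then $u$ and $v$ are polynomially bounded, and
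\begin{gather*}
\ang{au,u}\le1,\qquad\ang{Wv,v}\le h,\\
f:=(Q+iha)u=o(h),\qquad f_1:=(Q-iW)v=o(h).
\end{gather*}
It suffices to show that, along a subsequence, $|h^{-1}\ang{(W-ha)u,v}|^2$ has a limit which is at most $\kappa(E_0)$. Put $Y=-H_p$ and $\Phi^t=e^{tY}$. On $\Sigma$ this flow has speed $2\sqrt{E_0}$.

\emph{Step 1: semiclassical measures.} By Lemma \ref{apriori}, $u$ and $v$ are bounded microlocally away from $\cN\subset\Sigma$. By ellipticity they are $o(1)$ in $H_h^2$ microlocally away from $\Sigma$. Passing to a subsequence, we obtain Radon measures $\mu,\mu_1\ge0$ and a complex Radon measure $\sigma$ on $\Sigma\setminus\cN$ such that
\[
\ang{Bu,u}\to\mu(b),\qquad\ang{Bv,v}\to\mu_1(b),\qquad\ang{Bu,v}\to\sigma(b)
\]
for $b\in C_c^\infty(T^*X\setminus\cN)$ and $B=\Op_h(b)$. The matrix of measures of the pair $(u,v)$ is non-negative. So for every bounded Borel function $j\ge0$ of compact support,
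\begin{equation}\label{CS}
|\sigma(j)|^2\le\mu(j)\,\mu_1(j).
\end{equation}

Consider the compact, forward invariant set
\[
\Gamma=\{\rho\in\Sigma:\ W(\Phi^t\rho)=0\text{ for all }t\ge0\}.
\]
If $\supp b\cap\Gamma=\emptyset$, ellipticity and propagation with complex absorption \cite[Theorems E.33 and E.47]{DZ} give $\|Bv\|\le C_bh^{-1}\|f_1\|+O(h^\infty)=o(1)$. Hence $\mu_1$ is carried by $\Gamma$, and by \eqref{CS} so is $\sigma$.

Passing to the limit in $\frac ih\ang{[Q,B]u,u}$ gives $\mu(Yb)=2\mu(ab)$. Continuity of $a$ suffices here, because $u$ is bounded in $L^2$ near $S$. Integrating this transport equation in flow boxes, we obtain
\begin{equation}\label{transport}
\int j\,d\mu=\int j(\Phi^{-t}\rho)\exp\Big(2\int_{-t}^0a(\Phi^\tau\rho)\,d\tau\Big)d\mu(\rho)
\end{equation}
for all Borel $j\ge0$ and $t\ge0$. The same commutator, applied to the pairs $(v,v)$ and $(u,v)$, gives
\begin{equation}\label{inv}
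\mu_1(Yb)=\sigma(Yb)=0\qquad\text{if }b\text{ vanishes near }\cN\cup\pi^{-1}(S).
\end{equation}

\emph{Step 2: fluxes.} Take $\chi\in C^\infty(X;[0,1])$ equal to $1$ near $\pi(\cN)$ and to $0$ near $S$, and let $\psi=1-\chi$. Then $\psi u$ and $\psi v$ are bounded, and $\frac ih[Q,\psi]$ has principal symbol $Y\chi$. Identity \eqref{green} and its analogue for the pair $(v,v)$ give
\begin{equation}\label{flux}
h^{-1}\ang{(W-ha)u,v}\to\sigma(Y\chi),\qquad\mu_1(Y\chi)=\lim2h^{-1}\ang{Wv,v}\le2 .
\end{equation}

\emph{Step 3: a monotone cutoff.} The compact sets $\Phi^t(\Gamma)$ decrease to $\cN$ as $t\to\infty$. Fix $T>0$ such that $\chi\circ\Phi^T=1$ on $\Gamma$. On $\Sigma$, the average $\chi_T=T^{-1}\int_0^T\chi\circ\Phi^t\,dt$ equals $1$ near $\cN$, and is at most $1-2c$ over $S$ for some $c>0$. Let $\Theta$ be smooth and non-decreasing, with $\Theta=0$ on $(-\infty,1-c]$ and $\Theta(1)=1$. Then $b=\Theta(\chi_T)$ takes values in $[0,1]$, equals $1$ near $\cN$, and vanishes near $\pi^{-1}(S)$. Moreover
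\[
Yb=T^{-1}\Theta'(\chi_T)\,(\chi\circ\Phi^T-\chi)\ge0\quad\text{on }\Gamma .
\]
Set $j=1_\Gamma\,Yb\ge0$. Applying \eqref{inv} to $\chi-b$, we find
\begin{equation}\label{flux2}
\sigma(Y\chi)=\sigma(j),\qquad\mu_1(j)=\mu_1(Y\chi)\le2.
\end{equation}

\emph{Step 4: the returning flux.} Since $\Gamma$ is forward invariant and $0\le b\le1$, we have $\int_0^\infty j(\Phi^t\rho)\,dt\le1$ for every $\rho$. By Tonelli's theorem and \eqref{transport},
\begin{align*}
2\ge2\mu(a)&\ge\int_0^\infty\mu\big(2a\cdot(j\circ\Phi^t)\big)\,dt\\
&=\int j(\rho)\int_0^\infty2a(\Phi^{-t}\rho)\exp\Big(2\int_{-t}^0a(\Phi^\tau\rho)\,d\tau\Big)dt\,d\mu(\rho)\\
&=\int j(\rho)\Big[\exp\Big(2\int_{-\infty}^0a(\Phi^\tau\rho)\,d\tau\Big)-1\Big]d\mu(\rho).
\end{align*}
If $j(\rho)>0$, then $\rho\in\Gamma\setminus\cN$ and $b>0$ along its forward orbit. So that forward orbit avoids $S$, and
\[
2\int_{-\infty}^0a(\Phi^\tau\rho)\,d\tau=2\int_{\RR}a(\Phi^\tau\rho)\,d\tau\ge\cA/\sqrt{E_0}.
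\]
Hence $\mu(j)\le\kappa(E_0)/2$. Together with \eqref{CS} and \eqref{flux2}, this gives $|\sigma(Y\chi)|^2\le\kappa(E_0)$. By \eqref{flux}, that is the required bound.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

We repeatedly use the fact that, for $x,y>0$ and $\Lambda\ge1$,
\begin{equation}\label{elem}
(x-y)^2\le(\Lambda+\Lambda^{-1}-2)\,xy\iff\Lambda^{-1}\le x/y\le\Lambda .
\end{equation}
We also write $N=\|R(z)\|$ and $N_1=\|R_1(z)\|$, and note that
\begin{equation}\label{sdiff}
|s-s_1|=\frac{|N-N_1|}{NN_1}\le\frac{\|R-R_1\|}{NN_1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
By continuity we may assume that $z$ is an eigenvalue of neither operator. Put $\nu=|\Im z|+h^K$, and apply Proposition \ref{key} with a small $\epsilon'>0$. Let $u,v$ be as in \eqref{resid}, with $\|f\|=\|f_1\|=1$. Then $\|(Q+iha)u\|\le1+|\Im z|N$, and \eqref{diss} gives
\[
D(u)\le N(1+\nu N)+Ch^{-1}(1+\nu N)^2=N^2(s+\nu)\Big(1+C\,\frac{s+\nu}h\Big).
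\]
By Lemma \ref{beam}, $(s+\nu)/h\le2\eta+o(1)$. So $D(u)\le(1+\epsilon')N^2(s+\nu)$ if $\eta$ and $h_0$ are small. In the same way $D_1(v)\le(1+\epsilon')N_1^2(s_1+\nu)$. Taking the supremum over $f$ and $f_1$,
\begin{equation}\label{master}
\|R-R_1\|^2\le(\kappa(E)+\epsilon')(1+\epsilon')^2N^2N_1^2\,(s+\nu)(s_1+\nu).
\end{equation}
Now \eqref{sdiff} and \eqref{elem}, with $x=s+\nu$ and $y=s_1+\nu$, give \eqref{main}.

For \eqref{diff}, use what we have proved with $K+1$ in place of $K$. If one of $s(E)$, $s_1(E)$ is at least $h^K$, then by \eqref{main} both are at least $ch^K$. So $\nu=h^{K+1}$ is negligible in \eqref{master}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Taking $K$ large in \eqref{main} gives $s(E)\ge(\Lambda_*^{-1}-o(1))h/\alpha$ on $I$. Now use $s(z)\ge s(\Re z)-|\Im z|$. The argument is symmetric in $s$ and $s_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
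(1) Let $z=E$ and $\|f\|=\|f_1\|=1$ in \eqref{resid}. By \eqref{diss}, $\ang{au,u}\le N/h$ and $\ang{av,v}\le N_1$. The Cauchy--Schwarz inequality gives
\[
\|R-R_1\|^2\le(1-h)^2h^{-1}NN_1=(h^{-1}+h-2)NN_1 .
\]
Apply \eqref{elem} with $\Lambda=h^{-1}$. The bound for complex $z$ follows from the Lipschitz property of $s$.

(2) The hypotheses imply $\pi(\cN)\subset\Omega$, so \eqref{S} holds. Let $x$ be the signed distance to $\partial\Omega$, positive in $\Omega$. In a thin collar $\{|x|<3x_0\}$ disjoint from $\supp a$, we have $g=dx^2+g_x$, and strict convexity means that $\partial_xg_x^{-1}>0$. After conjugation by the square root of the volume density,
\[
Q=-h^2\partial_x^2+L(x),\qquad L(x)=h^2d^*g_x^{-1}d-E+h^2V_1 .
\]
Here $V_1$ is smooth and real, and $L(x)$ is self-adjoint on the fixed space $L^2(\partial\Omega)$. Convexity and $E\ge1-\delta$ give $L'-c_1L\ge2c_2$ for some $c_1,c_2>0$ and small $h$.

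Choose $\phi(x)$ smooth and non-decreasing, zero for $x\le x_0$ and positive for $x\ge2x_0$. Take it so small in $C^3$ that $\widetilde L=L-\phi'^2-h\phi''$ satisfies $\widetilde L'-c_1\widetilde L\ge c_2$. For $w$ compactly supported in the collar, put $\tilde w=e^{-\phi/h}w$ and
\[
F=e^{-\phi/h}Qw=-h^2\tilde w''-2h\phi'\tilde w'+\widetilde L\tilde w .
\]
With norms taken on $\partial\Omega$, the function $\mathcal G(x)=\ang{\widetilde L\tilde w,\tilde w}-\|h\tilde w'\|^2$ satisfies
\[
\mathcal G'-c_1\mathcal G\ge c_2\|\tilde w\|^2+c_1\|h\tilde w'\|^2+4h\phi'\|\tilde w'\|^2-2\|F\|\,\|\tilde w'\|.
\]
Multiplying by $e^{-c_1x}$ and integrating in $x$, we obtain
\[
\|e^{-\phi/h}w\|_{L^2(X)}\le Ch^{-1}\|e^{-\phi/h}Qw\|_{L^2(X)}.
\]

Now let $f=(Q\pm iV)u$, where $V=ha$ or $V=a$. Apply the last estimate to $u$ times a cutoff in $x$ equal to $1$ on $[-x_0,2x_0]$. With $U=(X\setminus\Omega)\cup\{0<x<x_0\}$, we get for some $c>0$
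\[
\|u\|^2_{L^2(U)}\le C\big(h^{-2}\|f\|^2+\|u\|^2_{H^1_h(X\setminus\Omega)}+e^{-2c/h}\|u\|^2\big).
\]
Here we used $\|u\|_{H^1_h}\le C(\|u\|+\|f\|)$. By hypothesis, every point of $\Sigma$ over $X\setminus\Omega$ lies in $\mathcal C_U$. So Lemma \ref{apriori} gives
\[
\|u\|^2_{H^1_h(X\setminus\Omega)}\le C\big(h^{-1}\ang{Vu,u}+h^{-2}\|f\|^2+h\|u\|^2_{L^2(U)}\big).
\]
Combining these two inequalities with \eqref{diss}, we have for small $h$
\[
h\|u\|^2_{H^1_h(X\setminus\Omega)}\le C\big(\|f\|\,\|u\|+h^{-1}\|f\|^2+e^{-c/h}\|u\|^2\big).
\]

Apply this to $u,v$ from \eqref{resid}, with $\|f\|=\|f_1\|=1$, and use \eqref{green} with $\psi$ supported in $X\setminus\overline\Omega$. Since $N,N_1\ge h^{-1}$ by Lemma \ref{beam}, we find
\[
\|R-R_1\|^2\le C(N+e^{-c/h}N^2)(N_1+e^{-c/h}N_1^2).
\]
The conclusion follows from \eqref{sdiff} and \eqref{elem}.
\end{proof}

\section{Examples}

In this section we prove Theorem \ref{T3}. All three examples are rotationally symmetric. By \emph{sector $m$} we mean the space of functions $w(y)e^{im\theta}$, where $m\in\ZZ$.

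\subsection{A flat band: the constants are optimal}

Let $X$ be the Klein bottle obtained from $(\RR/2L\ZZ)_y\times(\RR/2\pi\ZZ)_\theta$ by the identification $(y,\theta)\sim(-y,\theta+\pi)$. The length $L>3$ will be chosen in Step 5. We use the metric $\varrho(y)(dy^2+d\theta^2)$, where $\varrho=1+\beta$ is smooth and even, and
\begin{gather*}
\beta=0\ \text{ on }[0,1],\qquad\beta=\exp\big(-(y-1)^{-1/2}\big)\ \text{ on }(1,2],\\
\beta'>0\ \text{ on }(1,3),\qquad\beta=1\ \text{ on }[3,L].
\end{gather*}
Let $W=a=a(y)$ be smooth and even, zero on $[0,5/2]$ and positive on $(5/2,L]$.

A unit speed geodesic with angular momentum $J$ satisfies $|\dot y|=(\varrho-J^2)^{1/2}/\varrho$. So $\cN$ consists of the circles on which $y\in[0,1]$ is constant, and \eqref{S} holds. The total damping is infinite unless $|J|=1$. Hence
\[
\cA=2\int_2^La\varrho\beta^{-1/2}\,dy,
\]
which takes any prescribed value after scaling $a$.

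Let $z$ range over a compact subset of $(0,\infty)$, and set
\[
k=\sqrt z/h,\qquad\lambda=k^2-m^2,\qquad q=k^2\beta+\lambda .
\]
Write $(P_\bullet,R_\bullet,V)$ for either $(P,R,ha)$ or $(P_1,R_1,a)$. In sector $m$,
\[
h^{-2}(P_\bullet-z)=\varrho^{-1}(-\partial_y^2-q)+ih^{-2}V\quad\text{on }L^2([0,L],\varrho\,dy).
\]
The boundary conditions are Neumann at both ends if $m$ is even, and Dirichlet if $m$ is odd.

\emph{Step 1: a rough bound.} We claim that in sector $m$,
\begin{equation}\label{rough}
h^2\|R_\bullet(z)\|\le C\max\Big(1,\frac k{1+|\lambda|}\Big).
\end{equation}
Let $\|w\|=1$ and $f=(P_\bullet-z)w$, and suppose that $\varepsilon=\|f\|\le h^2$. Lemma \ref{apriori} gives $\|w\|^2_{H_h^1(y\ge3/2)}\le C(\varepsilon/h+h^{10})$. Put $\tilde w=\chi w$, where $\chi=1$ on $[0,3/2]$ and $\supp\chi\subset[0,2)$. Then $\|\tilde w\|\ge1/2$, and
\[
-\tilde w''-q\tilde w=F:=h^{-2}\chi\varrho f-2\chi'w'-\chi''w .
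\]
Integration by parts gives
\[
2\int|\tilde w'|^2+k^2\int y\beta'|\tilde w|^2=\Re\int F\,\overline{(2y\tilde w'+\tilde w)} .
\]
By Poincar\'e's inequality and the bound $\beta\le2y\beta'$ on $[0,2]$, it follows that
\[
\int\big(|\tilde w'|^2+(1+k^2\beta)|\tilde w|^2\big)\le C(h^{-3}\varepsilon+h^8).
\]
Pairing the equation with $\tilde w$ gives the same bound for $|\lambda|\int|\tilde w|^2$. So $1+|\lambda|\le Ch^{-3}\varepsilon$, which proves \eqref{rough}. In particular $\alpha(h)=O(h^{-2})$. In Steps 2--4 we assume that $|\lambda|\le k$.

\emph{Step 2: reduction to $[0,2]$.} Put $\tilde q=q-ih^{-2}V\varrho$. On $[2,L]$ the function $h^2\tilde q$ is bounded in $C^\infty$, its real part is bounded below by a positive constant, and $\Im\sqrt{\tilde q}\le0$. The Liouville--Green approximation \cite[Chapter 6]{Olv} gives solutions
\[
\tilde q^{-1/4}\exp\Big(\pm i\int_2^y\sqrt{\tilde q}\Big)(1+O(h))
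\]
of $w''+\tilde qw=0$, with the corresponding asymptotics for their derivatives. The boundary condition at $L$ therefore becomes
\begin{equation}\label{bc}
(1+\omega)w'(2)=-i\sqrt{q(2)}\,(1-\omega)w(2),
\end{equation}
where $\omega=(-1)^m\exp(-2i\int_2^L\sqrt{\tilde q})+O(h)$. For $P_1$ this gives $\omega=O(h)$. For $P$ it gives, with $r=e^{-\cA/(2\sqrt z)}$,
\begin{equation}\label{omega}
\omega=(-1)^mr\exp\Big(-2i\int_2^3\sqrt q\,dy-2i(L-3)\sqrt{k^2+\lambda}\Big)+O(h).
\end{equation}
Note that $(1+r)/(1-r)=\Lambda(z)$.

For $|\omega|<1$, let $G_\omega$ be the inverse of $\varrho^{-1}(-\partial_y^2-q)$ on $[0,2]$, with the given condition at $0$ and with \eqref{bc} at $2$. By Lemma \ref{apriori} and \eqref{rough}, the operators $h^21_{y\ge2}R_\bullet$ and $h^21_{y\ge2}R_\bullet^*$ are $O(1)$. Hence in sector $m$,
\begin{equation}\label{red}
h^2R_\bullet(z)=G_\omega+O(1).
\end{equation}

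\emph{Step 3: $G_\omega$ has rank one up to a bounded error.} Let $e_0$ be a real normalized solution of $e_0''+qe_0=0$ on $[0,2]$ that satisfies the condition at $0$. Let $\Pi$ be the orthogonal projection onto $e_0$. We claim that
\begin{equation}\label{rank}
G_\omega=\zeta(\omega)\Pi+O(1),\qquad\zeta(\omega)=\ang{G_\omega e_0,e_0}.
\end{equation}
It suffices to find, for each $F$, one solution of $-w''-qw=F$ that satisfies the condition at $0$ and has $\|w\|\le C\|F\|$. This gives $(1-\Pi)G_\omega=O(1)$, and the symmetry of the kernel of $G_\omega$ then gives $G_\omega(1-\Pi)=O(1)$.

On an interval where $q\ge0$ is non-decreasing, the homogeneous solution with Cauchy data $(0,1)$ at $y_1$ is bounded by $2$ on $[y_1,2]$. Indeed, it is concave up to its first critical point, and after that point $w^2+w'^2/q$ is non-increasing. If $\lambda\ge0$, we can therefore use Duhamel's formula with zero data at $0$.

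If $\lambda<0$, let $y_*\in(1,2)$ be the zero of $q$. On $[0,y_*]$, solve the coercive problem with $w(y_*)=0$. Pairing the equation with $e_0$, whose modulus is non-decreasing on this interval, gives $|w'(y_*)|\le\|F\|_{L^1}$. Now continue to $[y_*,2]$ by Duhamel's formula. This proves \eqref{rank}.

The function $G_\omega e_0$ is a fixed particular solution plus a multiple of $e_0$ determined by \eqref{bc}. So $\zeta$ is a fractional linear function of $\omega$. By Green's formula, $\Im\zeta<0$ in the unit disc, and $\zeta$ is real on the unit circle away from its pole. Thus $1/\zeta$ maps the disc conformally onto the upper half-plane:
\begin{equation}\label{mob}
\frac1{\zeta(\omega)}=\gamma_0+i\gamma_1\frac{1+e^{i\phi}\omega}{1-e^{i\phi}\omega},\qquad\gamma_0,\phi\in\RR,\quad\gamma_1>0 .
\end{equation}
The parameters depend only on $(k,m)$, and not on $L$ or $a$.

Let $M(k)$ be the maximum of $1$ and the numbers $|\zeta(0)|$ over the sectors with $|\lambda|\le k$. By \eqref{rough}--\eqref{mob},
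\begin{equation}\label{M}
h^2\|R_1(z)\|=(1+O(h))M(k)+O(1),\qquad M(k)\le Ck .
\end{equation}

\emph{Step 4: $M$ is unbounded.} Take $m$ even and large, and choose $k$ so that $\lambda=\pi^2/4$. Let $w_+$ solve $w_+''+qw_+=0$ with $w_+(2)=q(2)^{-1/4}$ and $w_+'(2)=-iq(2)^{1/4}$. We first show that $w_+(1)\to0$.

Write $x=y-1$. Let $x_0$ be the point where $k^2\beta x^3=1$, so that $x_0\to0$, and put $\ell=x_0^{3/2}$. We have $\beta'=\frac12x^{-3/2}\beta$ and $|\beta''|\le Cx^{-3}\beta$. So on $x_0\le x\le1$ we have $q'q^{-3/2}\le1$, and
\[
\int_{x_0}^1\big(|q''|q^{-3/2}+q'^2q^{-5/2}\big)dx\le C\ell^{-1}\int_{x_0}^1x^{-3/2}(k^2\beta)^{-1/2}dx\le C .
\]
In the variable $\int\sqrt q\,dx$, the function $q^{1/4}w_+$ therefore solves $Z''+(1+b)Z=0$ with $\|b\|_{L^1}\le C$. By Gronwall's inequality, $|w_+|\le C\ell^{1/2}$ and $|w_+'|\le C\ell^{-1/2}$ at $x=x_0$.

For $t=x_0-x\in[0,x_0]$, the concavity of $\log\beta$ gives $q\le\lambda+\ell^{-2}e^{-t/(2\ell)}$. Thus $\int_0^{x_0}(\ell+t)q\,dt\le C$. Integrate the equation twice from $x_0$, and apply Gronwall's inequality to $|w_+|/(\ell+t)$. This gives $|w_+|\le C\ell^{-1/2}(\ell+t)$. Returning to the variable $y$, we get $|w_+(1)|\le Cx_0^{1/4}\to0$.

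The flux $|\Im(\overline{w_+}w_+')|=1$ is constant, so $|w_+'(1)|\to\infty$. On $[0,1]$,
\[
w_+=w_+(1)\sin(\pi y/2)-\tfrac2\pi w_+'(1)\cos(\pi y/2).
\]
On $[0,1]^2$, the kernel of $G_0$ is therefore a bounded function plus a fixed nonzero multiple of
\[
\frac{w_+'(1)}{w_+(1)}\cos(\pi y/2)\cos(\pi y'/2).
\]
Hence $\|G_0\|\to\infty$, and $M$ is unbounded by \eqref{rank}.

\emph{Step 5: conclusion.} Fix a large $k_0$. Choose $k_n$ to maximize $M(k)e^{-k/n}$ over $k\ge k_0$, up to a factor $1-1/n$. Then $k_n\to\infty$, $M(k_n)\to\infty$, and
\begin{equation}\label{record}
M(k)\le(1+o(1))M(k_n)\qquad\text{for }k_0\le k\le k_n+1 .
\end{equation}
Let $m_n$ be a sector that realizes $M(k_n)$, and let $\gamma_0,\gamma_1,\phi$ be its parameters in \eqref{mob}. Thus $|\gamma_0+i\gamma_1|=1/M(k_n)$. Set $E=1+\delta$ and $h=\sqrt E/k_n$. By \eqref{M} and \eqref{record},
\[
\alpha(h)/h\sim\|R_1(E)\|\sim h^{-2}M(k_n).
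\]

In sector $m_n$ we have $h^2R_1(E)=\zeta(0)(\Pi+o(1))$. An operator $\Pi+o(1)$ has an eigenvalue $1+o(1)$, so $P_1$ has an eigenvalue $E+h^2(\gamma_0+i\gamma_1)(1+o(1))$. Applying \eqref{M} and \eqref{record} at the real point $E+h^2\gamma_0$, we obtain
\[
(1-o(1))|\gamma_0+i\gamma_1|\le h^{-2}s_1(E+h^2\gamma_0)\le\gamma_1+o(|\gamma_0+i\gamma_1|).
\]
Hence $\gamma_0=o(\gamma_1)$ and $h^2\gamma_1\sim h/\alpha(h)$.

By \eqref{rough}, $\lambda=o(k_n)$ in sector $m_n$. So every sector other than $\pm m_n$ has $|\lambda|\ge k_n$, and contributes $O(1)$ to $h^2\|R(E)\|$.

The sequences $k_n$, $m_n$ and $\phi$ do not depend on $L$, and the coefficient of $L$ in the phase of \eqref{omega} tends to infinity. Fix an open arc of the circle and an integer $n_0$. The set of $L$ for which the main term of $e^{i\phi}\omega/r$ lies in this arc for some $n\ge n_0$ is open and dense. By Baire's theorem we can fix $L$ so that $e^{i\phi}\omega\to-r$ along one subsequence and $e^{i\phi}\omega\to r$ along another. We then fix $a$ with the prescribed value of $\cA$.

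Along these subsequences, \eqref{mob} gives $1/\zeta(\omega)=i\gamma_1(\Lambda_*^{\mp1}+o(1))$. Also $h^2R(E)=\zeta(\omega)(\Pi+o(1))$ in sector $m_n$. Therefore $\|R(E)\|/\|R_1(E)\|\to\Lambda_*^{\pm1}$, and along the first subsequence $P$ has the asserted eigenvalue. This proves Theorem \ref{T3}(1).

\subsection{The sphere: loss without separation}

The remaining two examples use the following lemma.

\begin{lemma}\label{pert}
Let $Q$ be self-adjoint, $Qu_0=0$ and $\|u_0\|=1$, and let $0\le a\le1$.
\begin{enumerate}
\item If $Q+iha$ is invertible, then $\|(Q+iha)^{-1}\|\ge(h\ang{au_0,u_0})^{-1}$.
\item Suppose that $|Q|\ge d$ on $u_0^\perp$, where $0<d\le1$. Let $Q_\perp^{-1}$ be the inverse on $u_0^\perp$, extended by zero, and put $G=a^{1/2}Q_\perp^{-1}a^{1/2}$. If $\|u\|=1$ and $\varepsilon=\|(Q+ia)u\|\le d^2/16$, then
\[
\ang{au_0,u_0}\le4(2+\|G\|)^2\varepsilon .
\]
\end{enumerate}
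\end{lemma}

\begin{proof}
(1) For $u=(Q+iha)^{-1}u_0$ we have $1=ih\ang{au,u_0}$, and $h\ang{au,u}\le\|u\|$ by \eqref{diss}. Apply the Cauchy--Schwarz inequality.

(2) Let $f=(Q+ia)u$. By \eqref{diss}, $\|a^{1/2}u\|\le\sqrt\varepsilon$, and so $\|Qu\|\le2\sqrt\varepsilon$. Write $u=c\,u_0+Q_\perp^{-1}(f-iau)$. The last term has norm at most $1/2$, so $|c|\ge1/2$. Applying $a^{1/2}$ gives
\[
|c|\,\|a^{1/2}u_0\|\le\sqrt\varepsilon+\varepsilon/d+\|G\|\sqrt\varepsilon\le(2+\|G\|)\sqrt\varepsilon.\qedhere
\]
\end{proof}

Let $X$ be the unit sphere, $a=x_3^4$, $z\in I=[1/2,3/2]$ and $Q=h^2\Delta-z$. Suppose that $u$ is a unit vector in sector $m$ with $\varepsilon=\|(Q+ia)u\|\le\epsilon_0h^2$, where $\epsilon_0$ is a small constant.

Since $\|Qu\|\le2\sqrt\varepsilon$, some eigenvalue $z'=h^2l(l+1)$ with $l\ge|m|$ lies within $2\sqrt{\epsilon_0}\,h$ of $z$. Its eigenfunction is the spherical harmonic $u_0=Y_l^m$. All other eigenvalues in this sector are at distance at least $h$ from $z$. The proof of Lemma \ref{pert}(2) uses only that $u_0$ is an eigenvector of $Q$, and not that its eigenvalue is zero. So that estimate applies here with $d=h$.

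Put $e=z-h^2m^2$. Then $e\ge h/2$, and $e$ is comparable to $h^2(l(l+1)-m^2)$. The classical formula
\[
\ang{x_3^2u_0,u_0}=\frac{2(l(l+1)-m^2)-1}{(2l-1)(2l+3)}
\]
and the Cauchy--Schwarz inequality give $\ang{au_0,u_0}\ge ce^2$.

In sector $m$ we have $Q+e=h^2(\Delta-m^2)\ge h^2m^2x_3^2$. Either $h^2m^2\ge1/4$ or $e\ge1/4$, and in both cases $a\le4(Q+2e)$. Hence
\[
\|G\|\le4\|(Q+2e)Q_\perp^{-1}\|\le4(1+2e/h)\le Ce/h .
\]
It follows that $ce^2\le C(e/h)^2\varepsilon$, that is, $\varepsilon\ge c'h^2$. Thus $\|R_1\|\le Ch^{-2}$ on $I$.

On the other hand, $\ang{aY_l^l,Y_l^l}=3/((2l+3)(2l+5))$. Lemma \ref{pert}(1) gives $\|R(z)\|\ge ch^{-3}$ at every $z=h^2l(l+1)\in I$. This proves Theorem \ref{T3}(2).

\subsection{Tunneling: loss without a polynomial bound}

Let $X=(\RR/62\ZZ)_y\times(\RR/2\pi\ZZ)_\theta$, with a smooth metric $A(y)^2(dy^2+d\theta^2)$. Take $A=\sech y$ for $|y|\le30$, so that this part of $X$ is a band of the unit sphere. On the remaining arc take $0<A\le1/100$, with a nondegenerate local maximum at $y=31$.

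Let $a=a(y)\in[0,1]$ be smooth, with $\{a>0\}=\{|y-31|<\epsilon_0\}$. For small $\epsilon_0$, the set $\Omega=\{|y-31|>2\epsilon_0\}$ satisfies the hypotheses of Theorem \ref{T2}(2), by Clairaut's relation. The equator $y=0$ is undamped, so \eqref{S} holds.

Let $I=[1/2,3/2]$ and $\varepsilon=h/\alpha(h)=\min_Is_1$. Cut off the spherical harmonic $\sech^l(y)e^{il\theta}$, with $l=\lceil1/h\rceil$, in the region $29\le|y|\le30$. This shows that
\begin{equation}\label{tiny}
\varepsilon\le e^{-28/h}
\end{equation}
for small $h$. Choose $z\in I$, a sector $m$, and a unit vector $u=we^{im\theta}$ such that $f=(P_1-z)u$ has norm $\varepsilon$.

We claim that $h|m|\ge1/10$. Suppose not. We have
\[
-h^2w''+qw=A^2fe^{-im\theta},\qquad q=h^2m^2-(z-ia)A^2,
\]
and $|q|\le b^2$ with $b=1/10+2A$. So $Z=(b^2|w|^2+h^2|w'|^2)^{1/2}$ satisfies
\[
|Z'|\le(b/h+C)Z+h^{-1}|f|.
\]
By \eqref{diss} and the equation, $Z\le C\sqrt\varepsilon$ at some point of $\{a>0\}$. Since $\int b\,dy<13$, Gronwall's inequality gives $1\le Ch^{-1}e^{13/h}\sqrt\varepsilon$. This contradicts \eqref{tiny} and proves the claim.

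In sector $m$, the ordinary differential operator $Q=h^2\Delta-z$ is therefore elliptic on $\{A<1/20\}$, where $h^2m^2/A^2>4$. Since $\|Qu\|\le2\sqrt\varepsilon$, the sector contains a normalized eigenfunction $u_0$ of $h^2\Delta$ whose eigenvalue $z'$ satisfies $|z-z'|\le2\sqrt\varepsilon$.

No second eigenvalue in this sector lies within $h^2$ of $z$. Otherwise both eigenfunctions would be $O(h^\infty)$ on $\{A\le1/50\}$. Cutting them off would give two almost orthonormal $O(h^2)$ quasimodes in one sector of the round sphere. That is impossible, because the eigenvalues of that sector near $I$ are simple and at least $ch$ apart.

So the estimate of Lemma \ref{pert}(2) applies as before, now with $d=h^2$. The elliptic estimate
\[
\|a^{1/2}v\|\le C\|Qv\|+O(h^\infty)\|v\|,
\]
valid for $v$ in sector $m$, gives $\|G\|\le C$. Hence $\ang{au_0,u_0}\le C\varepsilon$. By Lemma \ref{pert}(1),
\[
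\|R(z')\|\ge\frac c{h\varepsilon}=\frac{c\,\alpha(h)}{h^2}.
\]

Finally, $z'\in I$ unless $h^2\Delta$ has an eigenvalue within $h^3$ of an endpoint of $I$. By Weyl's law, the set of such $h\in[t,2t]$ has measure $O(t^{-2}\cdot t^4)=o(t)$. We can therefore let $h\to0$ outside this set. This proves Theorem \ref{T3}(3).

\section{Energy decay for the damped wave equation}

Let $\mathcal E(u,t)=\frac12\int_X(|\partial_tu|^2+|\nabla u|^2)$ be the energy of a solution of \eqref{dwe}. Since Theorem \ref{T1} is two-sided, the absorbing model characterizes the polynomial decay rates.

\begin{cor}
Assume \eqref{S}, and let $\gamma>0$. The estimate
\begin{equation}\label{decay}
\mathcal E(u,t)\le Ct^{-2/\gamma}\big(\|u_0\|_{H^2}^2+\|u_1\|_{H^1}^2\big),\qquad t\ge1,
\end{equation}
holds for all solutions of \eqref{dwe} if and only if $\|R_1(1)\|=O(h^{-1-\gamma})$.

In particular, suppose that two continuous dampings have the same non-empty undamped set $\cN$, and that both vanish near $\pi(\cN)$. Then they satisfy \eqref{decay} for exactly the same exponents $\gamma$.
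\end{cor}

\begin{proof}
By the theorem of Borichev and Tomilov \cite{BT}, in the form given in \cite[Proposition 2.4]{AL}, estimate \eqref{decay} is equivalent to
\[
\|(\Delta+i\tau a-\tau^2)^{-1}\|=O(|\tau|^{\gamma-1}),\qquad\tau\to\pm\infty .
\]
With $h=1/|\tau|$, the left side equals $h^2\|R(1)\|$. By \eqref{main} with $K>2+\gamma$, we have $\|R(1)\|=O(h^{-1-\gamma})$ if and only if $\|R_1(1)\|=O(h^{-1-\gamma})$.

For the last assertion, take a smooth $W\ge0$ that is positive exactly where the first damping is. Then \eqref{S} holds for both dampings with this $W$.
\end{proof}

\end{document}
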